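\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mres}{\,\llcorner\,}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Err}{Err}

\title[Optimal one-dimensional approximations are finite trees]{Optimal one-dimensional approximations in Wasserstein distance are finite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the connected sets whose normalized length measure best approximates a probability measure $\rho_0$ on $\RR^d$, in the distance $W_p$ and with a length penalization. Chambolle, Duval and Machado proved that they are Ahlfors regular when $\rho_0\in L^{\frac{d}{d-1}}$. We show that, under the same assumption and for every $p>1$, they are finite trees whose arcs are $C^{1,1/p}$ away from the endpoints and meet by three at $120^\circ$. The exponent is sharp: below it, even Ahlfors regularity fails. For $p=1$ we obtain the same structure when $\rho_0\in L^q$ with $q>\frac d{d-1}$. We also derive the Euler--Lagrange equations and exclude loops for a much larger class of measures.
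\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, $p\ge1$, $\Lambda>0$, and let $\rho_0\in\mathcal P_p(\RR^d)$ be a probability measure with finite $p$-th moment. This paper concerns the shape of the solutions of
\begin{equation}\label{P}\tag{$P_\Lambda$}
\inf_\Sigma\ W_p^p(\rho_0,\nu_\Sigma)+\Lambda\H^1(\Sigma),\qquad \nu_\Sigma=\frac{\H^1\mres\Sigma}{\H^1(\Sigma)},
\end{equation}
where $\Sigma$ is a continuum (a compact connected set) of finite positive length. The problem was introduced by Chambolle, Duval and Machado \cite{CDM}, together with its relaxation
\begin{equation}\label{Pbar}\tag{$\overline P_\Lambda$}
\inf_{\nu\in\mathcal P_p(\RR^d)}W_p^p(\rho_0,\nu)+\Lambda\mathcal L(\nu).
\end{equation}
Here $\mathcal L(\nu)=\inf\{\alpha\ge0:\alpha\nu\ge\H^1\mres\supp\nu\}$ if $\supp\nu$ is connected, and $\mathcal L(\nu)=+\infty$ otherwise. They proved that the relaxed solutions solve \eqref{P} when $\rho_0$ vanishes on $1$-rectifiable sets and $\Lambda$ is below a threshold, and that their supports are Ahlfors regular when $\rho_0\in L^{\frac d{d-1}}$. They asked whether the supports are trees, whether they consist of $C^{1,\alpha}$ curves, and what the Euler--Lagrange equations are.

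The closest later result is due to Machado \cite{Machado}. He excludes loops when $\rho_0$ is a finite sum of Dirac masses, a bounded density with compact support, or a mixture of the two. When a density is present, the case $d=2$, $p=1$ is left out. To our knowledge, neither the finiteness of the tree nor the regularity of its arcs was known.

Much more is understood about the average distance problem, where the approximating measure need not be uniform. Under suitable assumptions its minimizers are finite trees with triple junctions. See \cite{BS} for the plane, \cite{PS} for loops in any dimension, \cite{LS} for the penalized problem, and \cite{OKK,OBrien} for the constrained one. Finiteness there comes from the fact that every endpoint attracts a definite amount of mass. This mechanism is absent from \eqref{P}, since $\nu_\Sigma$ has no atoms. Our main result is the following.

\begin{theorem}\label{thm:main}
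Let $\nu$ be a solution of \eqref{Pbar} which is not a Dirac mass, and let $\Sigma=\supp\nu$.
\begin{enumerate}
\item Every simple closed curve $\Gamma\subset\Sigma$ satisfies $\H^1\mres\Gamma\ll\rho_0$. In particular, $\Sigma$ is a tree whenever the non-atomic part of $\rho_0$ vanishes on $1$-rectifiable sets.
\item Assume that $p>1$ and $\rho_0\in L^{\frac d{d-1}}(\RR^d)$, or that $p=1$ and $\rho_0\in L^q(\RR^d)$ for some $q>\frac d{d-1}$. Then $\Sigma$ is a tree with finitely many endpoints and branching points. Exactly three arcs meet at each branching point, at angles of $120^\circ$. Away from the endpoints of $\Sigma$ the arcs are locally $C^{1,1/p}$, up to the branching points. The arc $\sigma$ issuing from an endpoint, parametrized by length, satisfies $|\sigma(s)-\sigma(0)|\ge cs$ for small $s$.

If moreover $p>1$ and $\rho_0$ has compact support, the arcs are locally $C^{1,1}$ away from the endpoints and $C^1$ up to them.
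\item For $p>1$ the exponent in (2) is sharp. There is a compactly supported $\rho_0$, belonging to $L^q$ for all $q<\frac d{d-1}$, such that for small $\Lambda$ every solution satisfies $\H^1(\Sigma\cap B_r(0))/r\to\infty$ as $r\to0$.
\end{enumerate}
\end{theorem}

For $p=1$ and $\rho_0\in L^{\frac d{d-1}}$ we fall short of (2). In that case we only prove regularity outside a closed $\H^1$-negligible set (Remark~\ref{rem:p1}).

The proof treats $\Sigma$ as an inextensible string pulled by the transported mass. Its tension $\psi$ turns out to be a Kantorovich potential, and $\Sigma$ is regular wherever $\psi>0$. The tension vanishes at every endpoint, so the main work is the study of its zeros. We show that a nearly slack part of the string would buckle, and deduce that every zero is an isolated endpoint.

The paper is organized as follows. Section~\ref{sec:prelim} sets up the competitors and Section~\ref{sec:loops} proves (1). The tension and the Euler--Lagrange equations are obtained in Section~\ref{sec:tension}, and the buckling estimate in Section~\ref{sec:buckling}. Sections~\ref{sec:finite} and~\ref{sec:sharp} prove (2) and (3).

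\section{Preliminaries}\label{sec:prelim}

\subsection{Known results}
We use the following facts from \cite[Theorem 1.1 and Sections 3--4]{CDM}. Problem \eqref{Pbar} has solutions. Unless $\rho_0$ is a Dirac mass, none of them is a Dirac mass for small $\Lambda$. For such a solution $\nu$, with support $\Sigma$:
\begin{itemize}
\item[(a)] if $\rho_0$ vanishes on $1$-rectifiable sets, then $\nu=\nu_\Sigma$;
\item[(b)] if $\rho_0\in L^{\frac d{d-1}}$, then $\H^1(\Sigma\cap B_r(y))\le Cr$ for $y\in\Sigma$ and small $r$;
\item[(c)] $\Sigma$ lies in the closed convex hull of $\supp\rho_0$, and $W_p(\rho_0,\nu)\to0$ as $\Lambda\to0$.
\end{itemize}
Moreover, $\mathcal L$ is narrowly lower semicontinuous.

\subsection{Competitors}
Fix a solution $\nu$ with $\alpha=\mathcal L(\nu)>0$. Set $\rho=\alpha\rho_0$, and let $\gamma$ be an optimal plan from $\rho$ to $\alpha\nu\ge\H^1\mres\Sigma$. We call a pair $(x,y)\in\supp\gamma$ a \emph{particle}, with destination $y$. For $S\subset\Sigma$, the particles of $S$ are those with $y\in S$, and $\int_Sg\dd\gamma$ denotes the integral over them. Define the \emph{force} and the total force on $S$ by
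\[
F(x,y)=p|y-x|^{p-2}(y-x),\quad F(y,y)=0,\qquad P(S)=\int_SF\dd\gamma .
\]
Up to sign, the average of $F$ at a given destination is the analogue of the barycentre field used in \cite{OKK,OBrien}. For $|v|\le t$,
\begin{equation}\label{eq:taylor}
|x-y-v|^p\le|x-y|^p+F\cdot v+\err_t,\qquad \err_t=C_p\,t^2(|x-y|+t)^{p-2}.
\end{equation}
The ratio $\err_t/t$ is $\gamma$-integrable and nondecreasing in $t$, and it tends to $0$ with $t$ when $x\ne y$. We write $\Err_t(S)=\int_S\err_t\dd\gamma$.

A \emph{move} gives each particle a new, possibly random, destination $y'$. It is \emph{admissible} if the distribution $\nu'$ of $y'$ is carried by a continuum $\Sigma'$ and $\nu'\ge\H^1\mres\Sigma'$. Then $\mathcal L(\nu'/\alpha)\le\alpha$, so an admissible move cannot lower the transport cost. By \eqref{eq:taylor}, the sum of its \emph{linear cost} $\int F\cdot(y'-y)$ and its \emph{error} $\int\err_{|y'-y|}$ is nonnegative.

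We check admissibility in two ways. First, a map $\Phi$ that is $1$-Lipschitz along arcs pushes $\H^1\mres S$ to a measure dominating $\H^1\mres\Phi(S)$. Second, a new set of length $\ell$ can be supplied by \emph{spreading} particles of total mass $\ell$ on it, uniformly and independently of their position.

\subsection{Trees}
A continuum of finite length is arcwise and locally connected, and countably many arcs cover it up to a null set \cite{AO}. Arcs are always parametrized by length. A \emph{tree} is such a continuum containing no simple closed curve. We use the elementary properties of trees from \cite[Chapter X]{Nadler}.

Let $\Sigma$ be a tree. The components of $\Sigma\setminus\{z\}$ are open and are called the \emph{branches} at $z$. The point $z$ is an \emph{endpoint} if there is one branch, and a \emph{branching point} if there are at least three. There are countably many branching points, and every branch contains an endpoint.

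Two points $a\ne b$ are joined by a unique arc. The \emph{piece} $G(a,b)$ is the component of $\Sigma\setminus\{a,b\}$ containing the open arc. It consists of this arc, its \emph{trunk}, and of the \emph{side branches} attached to it. Its complement consists of two continua $\Sigma_a\ni a$ and $\Sigma_b\ni b$.

\section{Solutions are trees}\label{sec:loops}

As in \cite{Machado}, we open the loop near a point of tangency and use the released mass to build a spike. Here this is done directly at a Lebesgue point.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose that $E\subset\Gamma$ satisfies $\H^1(E)>0=\rho_0(E)$. Write $\gamma=\gamma_y\otimes(\H^1\mres\Gamma)+\gamma^s$, where the second marginal of $\gamma^s$ is singular with respect to $\H^1\mres\Gamma$. For a.e.\ $y\in E$, the measure $\gamma_y$ has mass at least $1$ and does not charge $y$.

Choose such a point $y_0$ at which the parametrization of $\Gamma$ has a unit derivative $\tau$, and at which $\Gamma$ and $\Sigma$ have density $1$. Let $n$ range over the signed coordinate vectors and $k$ over the positive integers. By the differentiation theorem we may also require the following for each of the functions $g=F$, $(F\cdot n)_+$, $\mathbf 1_{F\cdot n>0}$ and $k\err_{1/k}$. On $B_r=B_r(y_0)$, the measure $S\mapsto\int_Sg\dd\gamma$ differs from $\bar g\,\H^1\mres\Gamma$ by $o(r)$ in total variation, where $\bar g=\int g(x,y_0)\dd\gamma_{y_0}$. Letting $k\to\infty$, we get $\Err_{Cr}(B_r)=o(r^2)$ for each fixed $C$. Fix $n$ with $\overline{(F\cdot n)_+}>0$.

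We have $\int_0^R\#(\Sigma\cap\partial B_r)\dd r\le\H^1(\Sigma\cap B_R)=(2+o(1))R$, and $\Gamma$ meets each small sphere at least twice. So for arbitrarily small $r$ the set $\Sigma\cap\partial B_r$ consists of exactly two points $z^\pm=y_0\pm r\tau+o(r)$ of $\Gamma$. Every component of $\Sigma\setminus B_r$ contains one of them, and an arc of $\Gamma$ joins them outside $B_r$. Hence $\Sigma\setminus B_r$ is connected.

Send each particle of $B_r$ to $z^+$ or $z^-$, according to the sign of $(y-y_0)\cdot\tau$. The linear cost is
\[
r^2\,\bar F\cdot\tau\int_{-1}^1(\operatorname{sign}s-s)\dd s+o(r^2)=o(r^2).
\]
The particles sent to $z^+$ with $F\cdot n>0$ have a mass $\ell$ comparable to $r$. Spread them on the segment from $z^+$ to $z^+-\ell n$. This lowers the linear cost by $\frac\ell2\big(r\,\overline{(F\cdot n)_+}+o(r)\big)\ge cr^2$. The move is admissible and its error is $o(r^2)$, a contradiction.
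\end{proof}

\section{The tension and the Euler--Lagrange equations}\label{sec:tension}

Until the end of Section~\ref{sec:finite} we assume that $\rho_0$ vanishes on $1$-rectifiable sets. Then $\Sigma$ is a tree, $\gamma=\gamma_y\otimes(\H^1\mres\Sigma)$ by (a), and $x\ne y$ almost everywhere. Therefore $\Err_t(\Sigma)=o(t)$. Translating $\Sigma$ gives $P(\Sigma)=0$.

\begin{proposition}\label{prop:tension}
There is a continuous function $\psi\ge0$ on $\Sigma$ with the following properties.
\begin{enumerate}
\item[(i)] $|P(D)|=\psi(z)$ for every branch $D$ at $z$, and $|P(D)|\le\psi(z)$ for every union $D$ of branches at $z$. In particular, $\psi$ vanishes at endpoints.
\item[(ii)] For every arc $\sigma$ and a.e.\ $s$, the branch at $\sigma(s)$ containing $\sigma(0)$ has total force $\psi(\sigma(s))\sigma'(s)$.
\item[(iii)] For every particle $(x,y)$ and every $y'\in\Sigma$,
\begin{equation}\label{eq:dual}
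\psi(y')-\psi(y)\le|x-y'|^p-|x-y|^p\le F\cdot(y'-y)+\err_{|y'-y|}.
\end{equation}
\item[(iv)] If $\xi:\Sigma\to\RR^d$ is Lipschitz for the geodesic distance and $\tau$ is a unit tangent field, then
\begin{equation}\label{eq:EL}
\int_\Sigma F\cdot\xi(y)\dd\gamma=-\int_\Sigma\psi\,\tau\cdot\partial_\tau\xi\dd\H^1 .
\end{equation}
\item[(v)] If $\psi(b)>0$, a neighbourhood of $b$ in $\Sigma$ consists of two or three arcs issuing from $b$, whose outgoing unit tangents at $b$ sum to zero. They are $C^{1,1/p}$, and $C^{1,1}$ if $\rho_0$ has compact support.
\end{enumerate}
\end{proposition}

\begin{proof}
We use needle variations, as in the Pontryagin principle.

\emph{Step 1: transferring length.} Fix countably many arcs covering almost all of $\Sigma$. For an interior point $a=\sigma(s)$ of one of them, put $G_t=G(a,\sigma(s+t))$. Call $a$ \emph{typical} if it has exactly two branches, $\tau=\sigma'(s)$ exists and is a unit vector, and
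\[
\frac1t\int_{G_t}g\dd\gamma\longrightarrow\int g(x,a)\dd\gamma_a
\]
for all continuous $g$ with $|g|\le C(1+|x|^p)$, the limits being finite. The side branches contribute a singular measure along the arc, so almost every point is typical.

Let $a$ be typical and let $D_a$ be the branch at $a$ containing $\sigma(0)$. Let $D$ be a union of branches at a point $b\ne a$, and let $\varphi:\RR^d\to[0,1]$ be continuous. Remove $G_t$ and close the gap by translating $D_a$. This has linear cost $tP(D_a)\cdot\tau+o(t)$.

Split each particle of $G_t$ in the proportions $\varphi(x)$ and $1-\varphi(x)$, obtaining masses $\ell_b$ and $\ell_a$. Translate $D$ by the length $\ell_b$ in the direction $-P(D)$, or in any direction if $P(D)=0$. Reconnect it by a segment, on which we spread the first family. Do the same with $D_a$ and the second family. The move is admissible. Dividing its cost by $t\to0$ gives
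\begin{multline*}
P(D_a)\cdot\tau-|P(D_a)|\int(1-\varphi)\dd\gamma_a-|P(D)|\int\varphi\dd\gamma_a\\
+\int\varphi\,(|x-b|^p-|x-a|^p)\dd\gamma_a\ge0 .
\end{multline*}
The choice $\varphi=0$ yields $P(D_a)=|P(D_a)|\tau$. Since $\varphi$ is arbitrary, it follows that
\begin{equation}\label{eq:needle}
|P(D)|\le|P(D_a)|+|x-b|^p-|x-a|^p\qquad\text{for }x\in\supp\gamma_a .
\end{equation}
This also holds, trivially, for $b=a$.

\emph{Step 2: definition of $\psi$.} Let $\psi(b)$ be the infimum of the right-hand side of \eqref{eq:needle} over typical $a$ and $x\in\supp\gamma_a$. Then $\psi$ is upper semicontinuous, and $\psi(b)\ge|P(D)|$ for all unions $D$ of branches at $b$. At typical points $\psi(a)=|P(D_a)|$, which proves (ii).

Let $D$ be a branch at $b$ and $\sigma$ an arc from $b$ into $D$. By (ii), $\psi(\sigma(s))\to|P(D)|$ as $s\to0$ outside a null set. At typical points,
\[
\psi(b)\le\psi(\sigma(s))+Cs\int(1+|x|)^{p-1}\dd\gamma_{\sigma(s)}.
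\]
The last integral is an integrable function of $s$, so the last term has essential lower limit $0$. Hence $\psi(b)\le|P(D)|$, which proves (i).

To obtain (iv), fix $o\in\Sigma$ and orient $\tau$ away from $o$. Write $\xi(y)-\xi(o)$ as the integral of $\partial_\tau\xi$ along the arc from $o$ to $y$, and use Fubini's theorem, (ii) and $P(\Sigma)=0$.

\emph{Step 3: points of positive tension.} Let $\psi(b)>0$. Since $F$ is integrable, (i) shows that there are finitely many branches $D_1,\dots,D_k$ at $b$, and $k\ge2$. Let $\sigma$ be an arc from $b$ into $D_j$. By (i), $\psi(\sigma(s))\to\psi(b)$ as $s\to0$. A side branch at $\sigma(s)$ would have force of norm $\psi(\sigma(s))$, although its length tends to $0$. So there is none for small $s$, and $\Sigma$ is a union of $k$ arcs near $b$.

On each arc, (ii) gives
\[
(\psi\sigma')'=\int F(x,\sigma(s))\dd\gamma_{\sigma(s)}(x).
\]
The right-hand side belongs to $L^{p/(p-1)}$, and is bounded if $\rho_0$ has compact support. Since $\psi=|\psi\sigma'|$ stays positive, $\sigma$ has the stated regularity.

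The outgoing tangents $\omega_j$ satisfy $P(D_j)=-\psi(b)\omega_j$. Thus $\sum\omega_j=0$, and $|\omega_i+\omega_j|\le1$ for $i\ne j$ by (i). This means $\omega_i\cdot\omega_j\le-\frac12$, so $0\le1-\frac{k-1}2$ and $k\le3$. This proves (v).

We have seen that $\psi$ is continuous where it is positive. At its zeros it is continuous by upper semicontinuity. Finally, (iii) holds $\gamma$-a.e.\ by the definition of $\psi$, and hence on $\supp\gamma$.
\end{proof}

Dilating $\nu$ and taking $\xi(y)=y$ in \eqref{eq:EL} gives the remaining optimality condition, $\int_\Sigma\psi\dd\H^1=\Lambda\alpha^2$.

\section{A lower bound on the tension}\label{sec:buckling}

For a piece $G=G(a,b)$ we set
\[
m=\H^1(G),\quad\Psi=\max_{\overline G}\psi,\quad A=\int_G|F|\dd\gamma,\quad e=\frac{b-a}{|b-a|},\quad \ell=m-|b-a| .
\]
By Proposition~\ref{prop:tension}, $|P(\Sigma_a)|=\psi(a)$, $|P(\Sigma_b)|=\psi(b)$, $|P(G)|\le2\Psi$, and
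\begin{equation}\label{eq:virial}
\int_GF\cdot(b-y)\dd\gamma+P(\Sigma_a)\cdot(b-a)=\int_G\psi\dd\H^1 .
\end{equation}

\begin{lemma}\label{lem:spike}
For $0\le t\le|b-a|$,
\[
\Big(\frac{\ell+t}m\Big)^2A\le C\Psi+\frac Cm\big(\Err_{2m}(G)+\Err_t(\Sigma)\big).
\]
\end{lemma}

\begin{proof}
Put $\theta=(\ell+t)/m$ and choose a unit vector $n$ with $\int_G(F\cdot n)_+\dd\gamma\ge A/(2d)$. Translate $\Sigma_a$ by $te$ and send the particles of $G$ to $b$. Then spread a fraction $1-\theta$ of each of them on the segment from $a+te$ to $b$, and a fraction $\theta/2$ on the segment from $b$ to $b'=b-\theta mn/2$. This move is admissible, and its linear cost is $O(m\Psi)$ by \eqref{eq:virial}. In the remaining fraction $\theta/2$, send the particles with $F\cdot n>0$ to $b'$. This gains at least $\theta^2mA/(8d)$.
\end{proof}

The lemma is useless for nearly straight pieces. For those we use a flat tent instead of a spike, because its height is of the order of the square root of the length it consumes. Square-root gains, and perturbations exploiting the mass on both sides of a curve, are familiar from the average distance problem \cite{BS,DF}. The difficulty here is that the particles must be reordered along the tent.

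\begin{proposition}\label{prop:buckling}
Let $\rho_0\in L^{\frac d{d-1}}$. Consider a sequence of pieces $G$ and radii $R$ such that
\begin{equation}\label{eq:far}
m\to0,\qquad R/m\to\infty,\qquad\gamma(\{y\in G,\ |x-y|<R\})=o(m).
\end{equation}
Then $\liminf\Psi/(mR^{p-1})>0$.
\end{proposition}

Such radii exist for every sequence with $m\to0$. Indeed, H\"older's inequality gives $\rho(B_r(y))=o(r)$ uniformly in $y$, so $R/m$ only has to diverge slowly enough.

\begin{proof}
Put $f=R^{p-1}$ and suppose that $\Psi=o(mf)$ along a subsequence. Call a particle of $G$ \emph{near} if $|x-y|<R$, and \emph{far} otherwise. Far particles satisfy $|F|\ge f$ and $\err_{2m}\le Cm^2|F|/R$. Near particles satisfy $|F|\le pf$ and $\err_{2m}\le Cmf$. Hence $A\ge cmf$ and $\Err_{2m}(G)=o(mA)$. Lemma~\ref{lem:spike} with $t=0$ gives $\ell=o(m)$.

\emph{Step 1: labels.} Write $\ell=\ell_1+\ell_2$, where $\ell_1$ is the total length of the side branches. Let $\sigma:[0,m]\to\Sigma$ run along the trunk at unit speed, pausing at each branching point for a time equal to the length of the side branches there. Then
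\[
\int_0^m(1-\sigma'\cdot e)\dd u=\ell,\qquad|\sigma'-e|^2\le2(1-\sigma'\cdot e).
\]
Give each particle of the trunk the time at which $\sigma$ visits it as its \emph{label} $u$. Give each particle of a side branch a uniformly random label in the corresponding pause. The labels are distributed according to Lebesgue measure, and $|y-\sigma(u)|$ is at most the length of the pause.

Let $P(u)$ be the sum of $P(\Sigma_a)$ and the force of the particles with label less than $u$. It equals $\psi\sigma'$ a.e.\ outside the pauses and is affine on each pause. So $|P(u)|\le\Psi$.

Let $\tilde\sigma:[0,m]\to\RR^d$ be $1$-Lipschitz with $\tilde\sigma(m)=b$. Sending each particle of $G$ to $\tilde\sigma(u)$ and translating $\Sigma_a$ by $\tilde\sigma(0)-a$ is admissible. By \eqref{eq:EL} and an integration by parts, the linear cost is at most
\begin{equation}\label{eq:L}
\Psi\ell_1-\int_0^mP\cdot(\tilde\sigma'-\sigma')\dd u\le2\Psi\ell_1+\Psi\int_{\{\sigma'\ne0\}}(1-\sigma'\cdot\tilde\sigma')\dd u .
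\end{equation}
The move remains admissible if we first change the labels while preserving their distribution.

\emph{Step 2: the competitor.} We shall choose $\eps\to0$ and put $h=\eps m$, $\lambda=\eps^3m$, so that $\ell\le\eps^2m$ and $\ell_1\le\lambda$. We shall also choose a $1$-Lipschitz curve $\sigma_1$ from $a$ to $b+\lambda e$ with $\sigma_1'\cdot e\ge\sigma'\cdot e$. The case $\ell=0$ is an exception. There we take $\sigma_1=\sigma+\lambda e$, with $\eps$ so small that $\Err_\lambda(\Sigma)=o(\lambda mf)$; this accounts for the error of all translated particles.

Given an interval $I\subset[0,m]$ of length $h$, let $\sigma_I$ be the continuous curve equal to $\sigma_1$ before $I$, equal to $\sigma_1-\lambda e$ after $I$, and affine on $I$. Its velocity on $I$ is $v=\frac1h\int_I\sigma_1'-\eps^2e$. Since $\frac1h\int_I\sigma_1'\cdot e\ge1-\eps$, we have $|v|^2\le1-\eps^2$. Thus, with $T(u)=\eps\dist(u,\RR\setminus I)$, the curve $\sigma_I+Tn$ is $1$-Lipschitz for every unit vector $n\perp v$.

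Let $\mu$ be a part of the particles labelled in $I$, of mass $|\mu|\ge h/2$. We claim that there are $n$ and a relabelling $u\mapsto\tilde u$ of $\mu$, preserving the distribution of labels, such that
\begin{equation}\label{eq:gain}
\int T(\tilde u)\,F\cdot n\dd\mu\le-c\,\eps h\int|F^\perp|\dd\mu,
\end{equation}
where $F^\perp$ is the component orthogonal to $v$.

To see this, choose $n\perp v$ with $\int|F\cdot n|\dd\mu\ge\frac1d\int|F^\perp|\dd\mu$. Split $\mu$ into two halves at a median of $F\cdot n$. Let $S_1,S_2$ be the integrals of $F\cdot n$ over the halves, numbered so that $|S_1|\ge|S_2|$. The median has modulus at most $2|S_1|/|\mu|$, so $\int|F\cdot n|\dd\mu\le4|S_1|$. Changing the sign of $n$, assume $S_1\le0$. Split the labels of $\mu$ into two halves at a median of $T$. Their density is at most $1$, so the means $T_1\ge T_2\ge0$ of $T$ on the halves differ by at least $c\eps h$. Assign labels from the $i$-th half, independently, to the $i$-th half of $\mu$. Then the left side of \eqref{eq:gain} is $T_1S_1+T_2S_2\le-(T_1-T_2)|S_1|$, which proves the claim.

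We use the move given by $\sigma_I+Tn$ and these labels. Its linear cost is the sum of four terms: the linear cost of $\sigma_I$, which is bounded by \eqref{eq:L}; the left side of \eqref{eq:gain}; the \emph{sorting cost} $\int(\tilde u-u)F\cdot v\dd\mu$; and the integral of $T(u)F\cdot n$ over the particles of $I$ outside $\mu$.

\emph{Step 3: the case $p\ge2$.} If $\ell>0$, take $\lambda=\ell$ and $\sigma_1(u)=a+ue$. Then $v=(1-\eps^2)e$, and \eqref{eq:L} is $O(\Psi\lambda)$. Let $\mu$ consist of all the particles of $I$. By symmetry, the new label of each particle has mean $u_I$, the midpoint of $I$. Put
\[
\bar u=\min(u,m-u),\qquad A_*=\int_G\frac{\bar u}m|F|\dd\gamma\ge cmf .
\]
Choose $u_I$ at random, with density $\chi(u)$ proportional to $\bar u\,\mathbf 1_{\bar u\ge h/2}$. The probability that a given $u$ lies in $I$ is then comparable to $\eps\bar u/m$.

The mean sorting cost is $(1-\eps^2)\int_0^mk\,P'\cdot e\dd u$, where $k(u)=\int_{-h/2}^{h/2}s\chi(u+s)\dd s$. The function $k$ vanishes at $0$ and $m$. It is locally constant outside three intervals of length $h$, on which $|k'|\le Ch^2/m^2$. Integrating by parts, the mean sorting cost is $O(\Psi h^3/m^2)=O(\Psi\lambda)$.

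For $t\le Cm$ we have $\err_t\le Ct^2(|F|+f)/R$. Particles labelled in $I$ move by at most $Ch$, so their mean error is at most $Ch^2\eps A_*/R=o(\lambda A_*)$. If $\ell>0$, the other particles move by at most $|y-\sigma(u)|+C\sqrt{\ell\bar u}$. The square of the length of a pause is at most $4\ell$ times the mean of $\bar u$ on it. So their error is at most $C\ell mA_*/R=o(\lambda A_*)$.

Next, \eqref{eq:dual} with $y'=b$ gives $F\cdot e\ge-o(|F|+f)$ when $u\le m/2$, because $b-y=(m-u)e+o(m)$. Therefore
\[
\int_{u\le m/2}\frac um|F\cdot e|\dd\gamma\le\int_0^{m/2}\frac um\,P'\cdot e\dd u+o(A_*)=O(\Psi)+o(A_*)=o(A_*).
\]
The same holds on the other half. Hence the mean of \eqref{eq:gain} is at most $-c\eps^2hA_*=-c\lambda A_*$. All other terms are $o(\lambda A_*)$, a contradiction.

\emph{Step 4: the case $p<2$.} Now near particles are too expensive to relabel. For $s\le m$, the $s$-neighbourhood of $G$ has volume at most $Cms^{d-1}$. By H\"older's inequality, the particles of $G$ with $|x-y|\le s$ have mass at most $o(1)\sqrt{ms}$, uniformly in $s$. Those with $|x-y|\le m$ satisfy $\err_t\le Cft^2/(|x-y|+t)$, and we sum this over dyadic values of $s\ge t$. By \eqref{eq:far}, the other particles contribute $o(ft^2)$. Thus
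\begin{equation}\label{eq:tube}
\Err_t(G)\le o(1)\,f\,t^{3/2}m^{1/2}\qquad\text{uniformly for }t\le m .
\end{equation}

Let $M\to\infty$ slowly. If $\ell>0$, set
\[
\eps=\max\{(\ell_1/m)^{1/3},\ M(\ell_2/m)^{1/2}\}.
\]
We can ensure that $M^2\eps\to0$, and that $M^{3/2}$ times the $o(1)$ in \eqref{eq:tube} tends to $0$. If the first term is the maximum, let $\sigma_1'=e$ on the pauses and $\sigma_1'=\sigma'$ elsewhere. Otherwise, let $\sigma_1'=0$ on the pauses and $\sigma_1'=\sigma'+M^2\eps(e-\sigma')$ elsewhere. In all cases $\sigma_1(m)=b+\lambda e$, $|\sigma_1'-e|\le|\sigma'-e|$ and $|\sigma_1-\sigma|\le CM\eps^2m$.

Call $I$ \emph{flat} if $\int_J(1-\sigma'\cdot e)\le\eps^2|J|/M$ for every interval $J$ with $I\subset J\subset[0,m]$. By the covering lemma on the line, the intervals $J$ violating this inequality cover a length at most $2M\ell/\eps^2=o(m)$. So the middle third of $[0,m]$ contains $N\ge c/\eps$ flat intervals $I_1<\dots<I_N$, at mutual distances at least $h$, in each of which the near particles have mass $o(h)$.

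Consider a far particle with label $u$ in one of these intervals. Let $y'$ be a destination with label $u'$, where $|u'-u|\ge h$; we allow $y'=a,b$ with $u'=0,m$. Flatness and $\ell_1\le\eps^2h$ give $|y'-y-(u'-u)e|\le\kappa\eps|u'-u|$, with $\kappa\to0$. So \eqref{eq:dual} yields
\[
\psi(y')-\psi(y)\le(u'-u)F\cdot e+\kappa\eps|F||u'-u|+C_0R^{p-2}|u'-u|^2 .
\]
Define $t^\pm=F\cdot e\pm\kappa\eps|F|-2C_0R^{p-2}u$. Taking $y'=a,b$ gives
\[
t^-\le K,\qquad t^+\ge-K,\qquad K=3\Psi/m+3C_0R^{p-2}m=o(f).
\]
Adding the inequalities for two far particles shows that $t^-$ on $I_{i+1}$ is at most $t^+$ on $I_i$. Let $\overline t_i=\max(-K,\sup t^-)$ and $\underline t_i=\min(K,\inf t^+)$, taken over the far particles of $I_i$. Then $\overline t_{i+1}\le\underline t_i$, so $\sum(\overline t_i-\underline t_i)\le2K$.

Choose $I=I_i$ with $\overline t_i-\underline t_i\le C\eps K$, and let $\mu$ be its far particles. There is then a constant $g=o(f)$ such that $F\cdot e=g+o(\eps|F|)$ on $\mu$. By flatness, $v=e+o(\eps)$. Hence $|F^\perp|\ge|F|/2$ on $\mu$. Since $\int(\tilde u-u)\dd\mu=0$, the sorting cost is $o(\eps h)\int|F|\dd\mu$. Together with \eqref{eq:gain}, it contributes at most $-c\eps h^2f=-c\lambda mf$.

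It remains to see that every other term is $o(\lambda mf)$. The bound \eqref{eq:L} is $O(\Psi\lambda)$: outside $I$ this follows from the choice of $\sigma_1$, and on $I$ from flatness and
\[
1-\sigma'\cdot v\le2(1-\sigma'\cdot e)+2(1-v\cdot e).
\]
The near particles of $I$ add a linear cost of at most $\eps hf\,o(h)$. The particles of $\mu$ move by at most $Ch$, with error at most $Ch^3R^{p-2}=C\lambda mf\cdot m/R$. All other particles of $G$ move by at most $CM\eps^2m$, with error $o(\lambda mf)$ by \eqref{eq:tube}. This is again a contradiction.
\end{proof}

\begin{remark}\label{rem:p1}
If $\rho_0\in L^{\frac d{d-1}}$ and $p=1$, the closed set $\{\psi=0\}$ is $\H^1$-negligible. Indeed, at almost every point of this set, the force in Proposition~\ref{prop:tension}(ii) has zero derivative along the arc, and the side branches of $G_t$ carry total absolute force $o(t)$. So $\max_{G_t}\psi=o(t)$, contradicting Proposition~\ref{prop:buckling}. Proposition~\ref{prop:tension}(v) applies outside this set.
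\end{remark}

\section{The optimal tree is finite}\label{sec:finite}

We now work under the assumptions of Theorem~\ref{thm:main}(2) and prove the following.

\begin{proposition}\label{prop:zeros}
If $\psi(y_0)=0$, a neighbourhood of $y_0$ in $\Sigma$ is a single arc $\sigma$ issuing from $y_0$. On it, $\psi(\sigma(s))\ge cs$ and $|\sigma(s)-y_0|\ge cs$.
\end{proposition}

A \emph{cap} with \emph{root} $z$ is a piece $G=G(a,z)$ with $\psi(a)=0$. It is \emph{small} if it lies in a small ball around $y_0$. Every branch, with one endpoint removed, is a cap. Write $P=P(G)$, so that $|P|=\psi(z)$. Integrating \eqref{eq:dual} over $G$ and using \eqref{eq:virial}, we get for all $y'\in\Sigma$
\begin{equation}\label{eq:cap}
m\,\psi(y')\le2m\Psi+P\cdot(y'-z)+\Err_{|y'-z|+m}(G).
\end{equation}
An \emph{arm} is an arc issuing from $y_0$. We fix one arm in each branch at $y_0$.

\subsection{The case $p>1$}
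First, $(y_0,y_0)$ is not a particle. Otherwise \eqref{eq:dual} would give $\psi(y)\le|y-y_0|^p$, so that $\Psi\le m^p$ for the caps $G(y_0,z)$. This contradicts Proposition~\ref{prop:buckling}.

Hence there is $\delta>0$ such that $|x-y|\ge\delta$ for all particles with $|y-y_0|\le\delta$. For these particles and bounded $t$,
\[
\err_t\le C\eta t^2,\qquad\text{where }\eta=(1+|x-y|)^{(p-2)_+}.
\]
Put $H=H(G)=\int_G\eta\dd\gamma$, so that $H\ge m$.

\begin{lemma}\label{lem:cone}
There are a unit vector $e$ and $c>0$ such that every small cap satisfies
\begin{equation}\label{eq:cone}
P\cdot e\ge c(\Psi+H),\qquad\psi(y')\le C|P|\Big(1+\frac{|y'-z|}m\Big)\quad\text{for }y'\in\Sigma .
\end{equation}
Moreover, if $\omega$ is a limit of the directions $P/|P|$ of caps shrinking to $y_0$, then
\begin{equation}\label{eq:normal}
\omega\cdot(y'-y_0)\ge-C|y'-y_0|^2\quad\text{for }y'\in\Sigma .
\end{equation}
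\end{lemma}

\begin{proof}
We first show that $H\le\theta\Psi+C_\theta m$ for every $\theta>0$. This is trivial for $p\le2$. For $p>2$ we have $\Err_t(\Sigma)\le Ct^2$ and $H\le CA$. So Lemma~\ref{lem:spike} with $t=|z-a|$ gives $A\le C(\Psi+m)$ for small caps. We conclude by Young's inequality $\eta\le\theta|F|+C_\theta$.

Let $W$ be the direction space of the affine hull of $\Sigma$, and $F^W$ the projection of $F$ on $W$. By Proposition~\ref{prop:tension}(ii) and approximation, the force of every cap lies in $W$. Each nonzero value of $\psi$ on $\overline G$ is the norm of the force of a cap contained in $G$. Thus $\Psi\le\int_G|F^W|\dd\gamma$.

By \eqref{eq:dual}, $F\cdot(y'-y)\ge-C\eta$ for all $y'\in\Sigma$, and hence for all $y'$ in the convex hull of $\Sigma$. This hull contains a ball of the affine hull, with some centre $y_*$ and radius $r_*$. So
\[
F\cdot(y_*-y_0)\ge\tfrac12r_*|F^W|-C\eta\qquad\text{when }|y-y_0|\le\min(\delta,r_*/2).
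\]
Integrating, we find a vector $v_1$ such that all small caps satisfy
\[
P\cdot v_1\ge\Psi-CH\ge\Psi/2-C_1m .
\]

Proposition~\ref{prop:buckling} with $R=\delta$ provides $c_0>0$ and points $y_1\ne y_0$ with $\psi(y_1)\ge c_0r_1$, where $r_1=|y_1-y_0|$ is arbitrarily small. Apply \eqref{eq:cap} with $y'=y_1$ to the caps with $m\le r_1^2$ and $|z-y_0|\le r_1^2$. With $v_2=(y_1-y_0)/r_1$ we get
\[
P\cdot v_2\ge c_0m-C_2r_1(\Psi+m),
\]
where $C_2$ does not depend on $r_1$. Fix $r_1$ small. The direction $e$ of $v_2+\frac{c_0}{2C_1}v_1$ then satisfies the first inequality in \eqref{eq:cone}.

In particular $\Psi+H\le C|P|$. Inserting this in \eqref{eq:cap} gives the second inequality in \eqref{eq:cone}. Dividing \eqref{eq:cap} by $|P|$ and using $\psi\ge0$ gives \eqref{eq:normal} in the limit.
\end{proof}

Along an arm $\sigma$, write $P(s)=P(G(y_0,\sigma(s)))$ and $\tau=\sigma'$. For a.e.\ small $s$ we have $\tau=P/|P|$, and so $\tau\cdot e\ge c$. Also $|P(s)|\ge cs$. There are finitely many branches at $y_0$, since a short one would give a small cap with zero force.

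Our last competitor grafts one cap onto the tip of another.

\begin{lemma}\label{lem:graft}
Let $G_1=G(y_0,\sigma(s))$ and $G_2$ be disjoint small caps, with $Q=P(G_2)$ satisfying $|Q|\ge|P(s)|$. Suppose that their roots coincide, possibly after translating the caps. Keeping this root fixed, give the trunk of $G_1$ the tangent $(P+Q)/|P+Q|$ and translate its side branches accordingly. Then translate the root of $G_2$ to the new tip of the trunk. This displaces particles by at most $2s$ and has linear cost at most $-c|Q|s$.
\end{lemma}

\begin{proof}
By \eqref{eq:EL}, the linear cost is $\int_0^s(|P|-|P+Q|)$. Let $\hat Q=Q/|Q|$. By \eqref{eq:cone}, $|P|\le C|Q|$ on $[0,s]$, and $1+\hat Q\cdot\tau=\frac12|\hat Q+\tau|^2\ge c$. Hence, for some $c'\in(0,1)$,
\[
|P+Q|-|P|-Q\cdot\tau\ge\frac{|Q|^2(1-(\hat Q\cdot\tau)^2)}{2|P+Q|}\ge c'(|Q|-Q\cdot\tau).
\]
So the linear cost is at most $-c'|Q|s-(1-c')\,Q\cdot(\sigma(s)-y_0)$. By \eqref{eq:normal} and compactness of the sphere, $Q\cdot(\sigma(s)-y_0)\ge-o(|Q|s)$ as the caps shrink.
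\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zeros} for $p>1$]
\emph{Step 1: there is only one arm.} Suppose there are at least two. For $t\to0$ we disconnect the arms at $y_0$ and bend each of them so that it passes through $z=y_0+te$.

Fix an arm $\sigma$. Call a unit vector $\omega$ \emph{essential} if the set $\{s:|\tau(s)-\omega|<\theta\}$ has infinite measure for $\mathrm ds/s$, for all $\theta>0$. By compactness essential vectors exist, and they satisfy $\omega\cdot e\ge c$.

If there is only one, then each set $\{|\tau-\omega|\ge\theta\}$ has finite measure for $\mathrm ds/s$, and so $\sigma(s)=y_0+s\omega+o(s)$. In this case put $s_0=t\,e\cdot\omega$. If there are two, they are not parallel, and we put $s_0=t$. In both cases $s_0\in[ct,t]$, and $z-\sigma(s_0)$ is, up to $o(t)$, the sum of at most two vectors $v=O(t)$, each orthogonal to an essential vector $\omega$.

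For each such pair $(v,\omega)$ let
\[
E=\{s\in(t,T):|\tau(s)-\omega|<\theta\},\qquad L=\int_E\frac{\mathrm ds}s,
\]
where $\theta,T\to0$ so slowly that $L\to\infty$. Let $\xi$ be the sum over these pairs of the fields
\[
-\frac{\mathbf 1_E(s)}{sL}\,\big(v-(v\cdot\tau)\tau\big).
\]
Then $\xi\perp\tau$, $\sup|\xi|\to0$, $\int|\xi|=O(t)$, $\int|\xi|^2=o(t)$, and $\int\xi=\sigma(s_0)-z+o(t)$.

Keep the arm fixed beyond $T$. On $(s_0,T)$ replace its tangent by $(1-|\xi|^2)\tau+\xi$, which has norm at most $1$, and translate the side branches accordingly. This brings $\sigma(s_0)$ within $o(t)$ of $z$. Changing the tangent on an interval $(s_1,s_0)$ of length $o(t)$, we bring $\sigma(s_1)$ exactly to $z$. The cap $G(y_0,\sigma(s_1))$ is just translated. By \eqref{eq:EL}, the linear cost is at most
\[
\int\psi|\xi|^2\dd s+2\int_{s_1}^{s_0}\psi\dd s .
\]

Do this on all arms. The resulting set is connected, and the translated caps hang freely from $z$. Let $G_2$ be the one whose force $Q$ is largest, and let $G_1$ be another. Then $|Q|\ge ct$. By \eqref{eq:cone}, $\psi(\sigma(s))\le C|Q|s/t$ for $s\ge s_1$ on every arm. So the linear cost of the bending is $O(|Q|t/L)+o(|Q|t)=o(|Q|t)$.

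Now apply Lemma~\ref{lem:graft}. The total linear cost is at most $-c|Q|t\le-ct^2$. Only particles of the caps $G(y_0,\sigma(T))$ have moved, each by $O(t)$. Since $T\to0$, the error is $o(t^2)$. This is a contradiction, so $y_0$ is an endpoint.

\emph{Step 2: there are no side branches.} A side branch at $\sigma(s)$, with $s$ small, gives a small cap $G_2$ with $|Q|=\psi(\sigma(s))=|P(s)|\ge cs$. As $y_0$ is an endpoint, the move of Lemma~\ref{lem:graft} is admissible. Its linear cost is at most $-cs^2$ and its error is $o(s^2)$, a contradiction. The two inequalities of the proposition follow from $|P(s)|\ge cs$ and $\tau\cdot e\ge c$.
\end{proof}

\subsection{The case $p=1$}
Here $(y_0,y_0)$ may be a particle, and we replace Lemma~\ref{lem:cone} by an almost monotonicity property.

\begin{proof}[Proof of Proposition~\ref{prop:zeros} for $p=1$]
We consider caps $G=G(y_0,z)$. By \eqref{eq:dual}, $\psi$ is $1$-Lipschitz, so $\Psi\le m$. We have $\rho(B_r(y_0))\le Cr^{1+\beta_0}$, with $\beta_0=d-1-d/q>0$. Splitting at the radius $m^{1/(1+\beta_0)}$ gives
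\[
\int_G\frac{\mathrm d\gamma}{|x-y_0|}\le Cm^{4\beta},\qquad 4\beta=\frac{\beta_0}{1+\beta_0}.
\]
Thus $\Err_{3L}(G)\le CL^2m^{4\beta}$ for $L\ge m$. By \eqref{eq:cap},
\begin{equation}\label{eq:window}
\psi(y')\le\frac Pm\cdot(y'-y_0)+CLm^\beta\quad\text{if }|y'-y_0|\le L\text{ and }m^{1-\beta}\le L\le m^{1-3\beta}.
\end{equation}
Put $\lambda(G)=|P|/m$.

\emph{Step 1: $\lambda(G)\ge c$ for small caps.} Take an arc of small length $L/3$ issuing from $y_0$. By (b), only a bounded number of its side branches have diameter larger than $L/3$. Between them we find a piece contained in $B_L(y_0)$, of mass comparable to $L$. By Proposition~\ref{prop:buckling}, its closure contains a point $y'$ with $\psi(y')\ge cL$. Now \eqref{eq:window} gives the claim.

As before, it follows that there are finitely many arms. Let $m(s)$ be the mass of $G(y_0,\sigma(s))$. At a branching point it jumps by a bounded factor, because $c\,m(s+)\le\psi(\sigma(s))\le m(s)$.

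\emph{Step 2: $\lambda(G)$ converges.} Apply \eqref{eq:window} at the root of a larger cap $G'$, with $L=m'$ its mass. We get
\[
\lambda(G')\le\lambda(G)+Cm^\beta\qquad\text{whenever }m^{1-\beta}\le m'\le m^{1-3\beta}.
\]
In the variable $\log\log(1/m)$, this condition asks that the gap between the two caps lie in a fixed interval of positive length. By Step 1, the masses of the caps along an arm become dense in this variable. So a small cap $G'$ can be linked to every sufficiently smaller cap $G$, on any arm, by a chain of such steps. Summing, $\lambda(G')\le\lambda(G)+C(m')^\beta$. Therefore $\lambda(G)$ has a limit $\lambda_0\ge c$ as $G$ shrinks to $y_0$, common to all arms.

A side branch at the root of $G$ has length at least $\psi(z)=\lambda(G)m$. Passing it divides $\lambda$ by at least $1+\lambda(G)$. Hence there are no side branches near $y_0$, and $\psi(\sigma(s))=(\lambda_0+o(1))s$ on every arm.

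\emph{Step 3: there is only one arm.} For small $s$, let $y'$ be the point at length $L=s^{1-2\beta}$ along a fixed arm, and let $\omega=(y'-y_0)/L$. Then $|\omega|\le1$ and $\psi(y')=(\lambda_0+o(1))L$. Apply \eqref{eq:window} to the caps of length $s'\in[s/\log(1/s),s]$ on any arm $\sigma$. It gives $\sigma'(s')\cdot\omega\ge1-o(1)$. Hence, on every arm, $\sigma'(s)=\omega+o(1)$ and $\sigma(s)=y_0+s\omega+o(s)$. In particular $|\sigma(s)-y_0|=(1+o(1))s$.

Suppose there are two arms $\sigma_1,\sigma_2$. Remove $G(y_0,\sigma_2(s))$ and send its particles to $y_0$. By \eqref{eq:virial}, the linear cost is
\[
\int_0^s\psi(\sigma_2)-P\cdot(\sigma_2(s)-y_0)=-\tfrac12\lambda_0s^2+o(s^2).
\]
Reconnect the set by the segment from $\sigma_2(s)$ to $\sigma_1(s)$, which has length $o(s)$. Spreading a fraction $o(1)$ of the same particles on it costs $o(s^2)$. The error is $O(s^{2+4\beta})$, a contradiction.
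\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}
By Propositions~\ref{prop:tension}(v) and~\ref{prop:zeros}, each point of $\Sigma$ has a neighbourhood made of at most three arcs issuing from it. By compactness there are finitely many endpoints and branching points. The zeros of $\psi$ are exactly the endpoints. The regularity and the angles follow from Proposition~\ref{prop:tension}(v), since three unit vectors with zero sum meet at $120^\circ$.

Finally, let $p>1$, let $\rho_0$ have compact support, and let $y_0$ be an endpoint. Let $K$ be the convex hull of the compact set $\{F(x,y_0):(x,y_0)\in\supp\gamma\}$, and let $F_*$ be its point of least norm. Then $\dist(P(s)/s,K)\to0$. By \eqref{eq:dual},
\[
|P(s)|=\psi(\sigma(s))\le F_*\cdot(\sigma(s)-y_0)+Cs^2\le|F_*|s+Cs^2 .
\]
Hence $P(s)/s\to F_*$, and $F_*\neq0$ because $|P(s)|\ge cs$. So $\sigma'(s)\to F_*/|F_*|$. \qed

\section{Sharpness of the exponent}\label{sec:sharp}

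Let $p>1$ and
\[
\rho_0=c_d\,|x|^{1-d}\,(1-\log|x|)\,\mathbf 1_{B_1}(x)\dd x ,
\]
where balls are now centred at $0$. This density belongs to $L^q$ for all $q<\frac d{d-1}$, and $\rho_0(B_r)$ is comparable to $r(1-\log r)$ for $r\le1$. We show that mass is transported only locally, down to arbitrarily small scales. The proof combines a variant of the competitor in \cite[Section 7]{CDM} with the classical passage from $L^p$ to $L^\infty$ bounds in optimal transport \cite{BJR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
We prove that for small $\Lambda$ and all $r=2^{-k}/5$, $k\ge0$,
\begin{equation}\label{eq:Hr}
|x-y|\le\tfrac1{10}\max(|x|,r)\qquad\text{for all particles }(x,y).
\end{equation}
This suffices, since it gives $\H^1(\Sigma\cap B_{2r})=\alpha\nu(B_{2r})\ge\alpha\rho_0(B_r)$.

We use the following observation, in which $\kappa=\kappa(p)>0$ is small. If a particle $(x,y)$ has $|x-y|\ge r/20$, there is no particle $(x',y')$ with $|x'-\frac{x+y}2|\le\kappa r$ and $|x'-y'|\le\kappa r$. Otherwise
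\[
|x-y'|^p+|x'-y|^p\le2\big(\tfrac12|x-y|+2\kappa r\big)^p<|x-y|^p,
\]
contradicting the cyclical monotonicity of $\supp\gamma$.

By (c), $\Sigma\subset\overline{B_1}$ and $W_p(\rho_0,\nu)\to0$ as $\Lambda\to0$. The density of $\rho_0$ is bounded below on $B_1$. So the observation and Chebyshev's inequality give \eqref{eq:Hr} for $r=1/5$ and small $\Lambda$. Also $\alpha\to\infty$, because $\mathcal L$ is lower semicontinuous and $\mathcal L(\rho_0)=\infty$.

Assume \eqref{eq:Hr} for some $r\le1/5$ and put $M=\rho(B_{5r})\ge c\alpha r$. Particles with $|y|<4r$ have $|x|<5r$, so $\H^1(\Sigma\cap B_{4r})\le M$. Choose $t\in(3r,4r)$ such that $\Sigma\cap\partial B_t$ has at most $M/r$ points.

Given $\theta>0$, take a continuum in $\overline{B_t}$ which is $\theta r$-dense in this ball and has length at most $C_\theta r$. Join each point of $\Sigma\cap\partial B_t$ to it by a shortest segment. The resulting set $\Gamma$ has length at most $C_\theta r+\theta M$. This is at most $2\theta M$ if $\Lambda$ is small, independently of $r$. The set $(\Sigma\setminus B_t)\cup\Gamma$ is a continuum.

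The particles with $y\in B_t$ include all those with $|x|\le2r$, so their mass is at least $cM$. Spread a fraction $O(\theta)$ of each of them on $\Gamma$, and send the rest to a point of $\Gamma$ nearest to $x$. For the latter, the new distance is at most $|x-y|+\theta r$, and at most $\theta r$ if $|x|\le2r$. The move is admissible, and therefore
\[
\int_{|x|\le2r}|x-y|^p\dd\gamma\le C\theta Mr^p .
\]
Every ball of radius $\kappa r$ in $B_{2r}$ has $\rho$-mass at least $c\kappa^dM$. Fix $\theta$ small, depending only on $d$ and $p$. Then every such ball contains the origin $x'$ of a particle with $|x'-y'|\le\kappa r$. By the observation, all particles with $|x|\le r$ satisfy $|x-y|\le r/20$. This proves \eqref{eq:Hr} for $r/2$.
\end{proof}

\section{Conclusion}

For $p>1$, the integrability that gives Ahlfors regularity in \cite{CDM} already forces the optimal set to be a finite tree with regular arcs and $120^\circ$ junctions. No smaller exponent gives either property. This answers the questions of \cite{CDM} on loops, regularity and Euler--Lagrange equations in this class. The following points remain open.
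\begin{itemize}
\item For $p=1$, is the tree finite when $\rho_0$ is only in $L^{\frac d{d-1}}$? Is this exponent sharp?
\item Do the arcs have tangents at the endpoints when $p=1$, or when $\rho_0$ has unbounded support?
\item How does the number of endpoints grow as $\Lambda\to0$?
\end{itemize}

\end{document}
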